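\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\sphere}{\mathbb{C}_\infty}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Indecomposable Continua with Interior]{Julia Sets That Contain an
Indecomposable Continuum with Interior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{indecomposable continuum, irreducible continuum, Julia set,
buried point, internal composant}
\subjclass[2020]{Primary: 37F20; Secondary: 54F15}

\begin{abstract}
We show that an indecomposable continuum with nonempty interior in the
Julia set $J$ of a rational map must be all of $J$. This answers a
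question of Curry, Mayer and Tymchatyn; the result was known only in
the absence of buried points. It follows that, if the second iterate has
no completely invariant Fatou component, a connected Julia set is
indecomposable exactly when the boundaries of some sequence of Fatou
components converge to a set with interior in $J$. We also prove
Curry's conjecture that a finitely irreducible Julia set is an arc or is
indecomposable, except possibly when the second iterate has a
polynomial-like restriction with a connected, non-locally connected
Julia set. The exception does not arise in degrees at most four.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $R$ is a rational map of degree $d\ge2$ of the Riemann sphere
$\sphere$, and $J$ is its Julia set. The components of
$\sphere\setminus J$ are the \emph{Fatou components}, and a point of $J$
lying on the boundary of none of them is \emph{buried}. By a
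\emph{continuum} we mean a nonempty compact connected metric space. One
that is not a union of two proper subcontinua is \emph{indecomposable}.
A subset of $J$ \emph{has interior} if it contains a nonempty
relatively open subset of $J$. Diameters are spherical, and limits of
compact sets are Hausdorff limits.

Whether $J$ can be indecomposable is an old problem \cite{MR}, and any
counterexample to Makienko's conjecture on buried points would be such a
Julia set \cite{CMMR}. Since the Fatou set is the tractable part of the
dynamics, one would like to decide indecomposability by looking at it.
The classical theorems of this kind, due to Kuratowski, Rutt and
Burgess, leave open a second possibility: the continuum may be a union of
two proper indecomposable subcontinua. Curry, Mayer and Tymchatyn
\cite{CMT} removed the ambiguity for plane continua by means of their
double-pass condition, which quantifies over all sequences of
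generalized crosscuts. They asked whether the second possibility ever
occurs for a Julia set with buried points, and whether such a Julia set
can contain a proper indecomposable subcontinuum with interior
\cite[Question 4.1]{CMT}. Our main theorem says that neither can happen.

\begin{theorem}[Interior Theorem]\label{interior}
If an indecomposable continuum $Y\subset J$ has interior, then $Y=J$. In
particular, $J$ is never the union of two proper indecomposable
subcontinua.
\end{theorem}

No assumption is made on the critical orbits, the periodic points or the
Fatou components. As a consequence, the double-pass condition can be
replaced by a much weaker condition on a single open subset of $J$.

\begin{theorem}[Recognition Theorem]\label{recognition}
Suppose that $J$ is connected and that $R^2$ has no completely invariant
Fatou component. The following are equivalent.
\begin{enumerate}
\item $J$ is indecomposable.
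\item There are Fatou components $U_n$, with repetitions allowed, such
that $\lim\partial U_n=J$.
\item There are Fatou components $U_n$, with repetitions allowed, such
that $\lim\partial U_n$ exists and has interior.
\end{enumerate}
\end{theorem}

A second application concerns a wider class of continua.

\begin{definition}
A continuum is \emph{finitely irreducible} if it has a finite subset
contained in no proper subcontinuum. If that subset is $\{a,b\}$, the
continuum is \emph{irreducible between $a$ and $b$}.
\end{definition}

Curry \cite{Cu} proved that a finitely irreducible polynomial Julia set
is an arc or is indecomposable, and conjectured the same for rational
maps. We confirm this outside one explicit configuration.

\begin{theorem}[Irreducibility Theorem]\label{irreducible}
If $J$ is a finitely irreducible continuum, then one of the following
holds.
\begin{enumerate}
\item $J$ is an arc.
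\item $J$ is indecomposable.
\item $d\ge5$, $J$ has buried points, and $R^2$ has a polynomial-like
restriction whose Julia set is connected but not locally connected.
\end{enumerate}
\end{theorem}

We do not settle whether an indecomposable Julia set exists, and we do
not exclude alternative (3). Section~\ref{sec:further} contains a short
argument that rules out a large class of indecomposable continua.

\section{Partial and Prior Results}

\subsection{Brief History}

Two topological theorems relate indecomposability to the limits of
complementary domains.

\begin{theorem}[Burgess \cite{Bu}; see {\cite[Corollary 2.4]{CMT}}]
\label{burgess}
A plane continuum that is the limit of a sequence of distinct
complementary domains is indecomposable or is the union of two
indecomposable continua.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.10]{CMT}}]\label{necessary}
Every indecomposable plane continuum is the limit of the boundaries of a
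sequence of its complementary domains, with repetitions allowed.
\end{theorem}

The Interior Theorem was proved for polynomials by Childers, Mayer and
Rogers \cite{CMR}, and for rational maps without buried points by
Childers, Mayer, Tuncali and Tymchatyn \cite[Theorem 2.4]{CMTT}. Gomes
\cite{Go} studies the polynomial-like case. In all these settings $J$ is
the boundary of a single complementary domain. The result of \cite{CMTT}
is the last step in the proof of the following theorem.

\begin{theorem}[Curry, Mayer, Meddaugh and Rogers \cite{CMMR}]
\label{makienko}
If $J$ has no buried points and $R^2$ has no completely invariant Fatou
component, then $J$ is an indecomposable continuum.
\end{theorem}

For finitely irreducible Julia sets there is the following model. Recall
that a map is \emph{monotone} if its point preimages are connected, and
\emph{topologically exact} if every nonempty open set is mapped onto the
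whole space by some iterate.

\begin{theorem}[Curry {\cite[Section 3]{Cu}}]\label{curry}
Suppose that $J$ is finitely irreducible and that no indecomposable
subcontinuum of $J$ has interior. Then $J$ is irreducible between two
points, and there is a monotone surjection $m:J\to[0,1]$ with nowhere
dense fibers such that $m\circ R=g\circ m$, where $g:[0,1]\to[0,1]$ is
open, topologically exact and at most $d$-to-one.
\end{theorem}

The \emph{composant} of a point in a continuum is the union of the
proper subcontinua through that point. In a nondegenerate
indecomposable continuum the proper subcontinua are nowhere dense, and
the composants are pairwise disjoint, dense and of the first category
\cite{Na}. Our main topological tool is the next theorem, which has been
used in this circle of problems before (see, for example, \cite{Go}).

\begin{definition}
A composant $C$ of an indecomposable continuum $Y\subset\sphere$ is
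\emph{internal} if every continuum in $\sphere$ that meets both $C$ and
$\sphere\setminus Y$ meets every composant of $Y$.
\end{definition}

\begin{theorem}[Krasinkiewicz \cite{Kr}]\label{krasinkiewicz}
Let $Y\subset\sphere$ be a nondegenerate indecomposable continuum. The
union of its non-internal composants is of the first category in $Y$.
In particular, uncountably many composants are internal.
\end{theorem}

We use the following standard facts about $R$; see \cite{Mi} for
background.
\begin{itemize}
\item[(F1)] $J$ is perfect and $R|_J$ is topologically exact. If
$J\ne\sphere$, then $J$ is nowhere dense in $\sphere$.
\item[(F2)] If $Z\subset\sphere$ is a continuum, then $R^{-k}(Z)$ has
finitely many components, each of which maps onto $Z$. For fixed $k$
their diameters tend to $0$ with $\diam Z$.
\item[(F3)] If $Z\subset J$ is compact and nowhere dense in $J$, then so
is $R^k(Z)$. This follows from Baire's theorem, because $R^k|_J$ is a
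local homeomorphism off a finite set.
\item[(F4)] If $J$ is connected and every critical point in $J$ has a
finite orbit, then $J$ is locally connected \cite{TY}.
\end{itemize}

\subsection{Small Subcontinua}

Let $\mathcal P$ be the union of the forward orbits of the critical
values of $R$. It is countable, but it may be dense in $J$, so we cannot
expect all inverse branches to exist on any open set. It will be enough
to control more than half of them.

\begin{definition}
A Jordan domain $W\subset\sphere$ is \emph{contracting} if, for every
$\epsilon>0$ and all sufficiently large $n$, more than $d^n/2$ components
of $R^{-n}(W)$ have diameter less than $\epsilon$ and are mapped
conformally onto $W$ by $R^n$. A continuum $M\subsetneq\sphere$ is
\emph{free} if $\sphere\setminus M$ is connected and
$M\cap\mathcal P=\emptyset$.
\end{definition}

The following count goes back to Lyubich \cite{Ly} and to Freire, Lopes
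and Ma\~n\'e \cite{FLM}. We include the proof.

\begin{lemma}\label{count}
Every free continuum is contained in a contracting domain.
\end{lemma}

\begin{proof}
Choose $\ell$ with $(2d-2)\sum_{j\ge\ell}d^{-j}<1/4$. A free continuum
$M$ does not separate the sphere and misses the finitely many critical
values of $R^\ell$. Hence there are Jordan domains $W,W'$ with
$M\subset W\subset\overline W\subset W'$ such that $W'$ contains none of
these critical values.

Let $N_n$ be the number of components of $R^{-n}(W')$ on which $R^n$ is
univalent. Then $N_\ell=d^\ell$. At most $2d-2$ of the $N_n$ components
contain a critical value of $R$, and each of the others has $d$
univalent preimages. Thus $N_{n+1}\ge d\,(N_n-(2d-2))$, which gives
$N_n>\frac34d^n$ for $n\ge\ell$.

Normalize the area of $\sphere$ to be $1$. The components are disjoint,
so more than $d^n/2$ of them have area at most $4d^{-n}$. Let $\phi$ be
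the branch of $R^{-n}$ mapping $W'$ onto one of these. By the
length--area inequality in the annulus $W'\setminus\overline W$, some
Jordan curve separating its two boundary components has a $\phi$-image
of length $O(d^{-n/2})$, with a constant depending only on $W$ and $W'$.
The side of this image that contains $\phi(W)$ has area at most
$4d^{-n}$, so for large $n$ it is the side of small diameter. Therefore
$\diam\phi(W)=O(d^{-n/2})$.
\end{proof}

The next lemma pulls back a union of two pieces. The union itself need
not lie in a contracting domain; it may, for instance, surround
critical values. We use the fact that, in a compact metric space, the
union of the components that meet a given closed set is closed.

\begin{lemma}\label{glue}
Let $W_1$ and $W_2$ be contracting domains. Let $Z_2\subset J\cap W_2$ be
a continuum, and let $Z_1\subset J\cap W_1$ be a compact set with
interior, every component of which meets $Z_2$. Then every nonempty open
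subset of $J$ contains continua with interior of arbitrarily small
diameter.
\end{lemma}

\begin{proof}
The compact set $Z_1\cap Z_2$ meets only finitely many components
$G_1,\dots,G_s$ of $W_1\cap W_2$, and each set $Z_1\cap Z_2\cap G_i$ is
compact. Let $Z_1^i$ be the union of the components of $Z_1$ that meet
$Z_2\cap G_i$. These finitely many closed sets cover $Z_1$, so one of
them, say $Z_1^1$, has interior.

Fix $z\in G_1$ and $\epsilon>0$, and let $n$ be large. For $j=1,2$, more
than $d^n/2$ points of $R^{-n}(z)$ have the form $\phi_j(z)$, where
$\phi_j$ is a branch of $R^{-n}$ on $W_j$ with
$\diam\phi_j(W_j)<\epsilon$. Since $R^{-n}(z)$ has at most $d^n$ points,
we can choose these branches so that $\phi_1(z)=\phi_2(z)$. They are then
local inverses of $R^n$ at the same point, so they agree near $z$, and
hence on all of $G_1$. It follows that the $\phi_1$-image of every
component of $Z_1^1$ meets the continuum $\phi_2(Z_2)$. Thus
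\[
Z=\phi_1(Z_1^1)\cup\phi_2(Z_2)
\]
is a subcontinuum of $J$ of diameter less than $2\epsilon$. It has
interior because $\phi_1$ restricts to a homeomorphism of $J\cap W_1$
onto an open subset of $J$.

Now let $O\subset J$ be open and nonempty. Choose a nonempty open set
$O'\subset J$ with $\overline{O'}\subset O$, and choose $k$ with
$R^k(O')=J$. Some component $Z'$ of $R^{-k}(Z)$ contains a point of $O'$
whose image is an interior point of $Z$. The set $R^{-k}(Z)$ is a
neighborhood of that point in $J$ and has finitely many components, so
$Z'$ has interior. By (F2), $\diam Z'\to0$ as $\epsilon\to0$, and so
$Z'\subset O$ when $\epsilon$ is small.
\end{proof}

\section{The Interior Theorem}

If $Y\subset J$ has interior, then $R^k(Y)=J$ for some $k$. The
difficulty is that this does not formally transfer indecomposability
from $Y$ to $J$.

\subsection{Examples}

\begin{example}\label{transversal}
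A finite-to-one image of an indecomposable continuum can be decomposable.
In the Knaster buckethandle continuum choose a closed piece of the form
$C\times[-1,1]$, with $C$ a Cantor set, such that $C\times(-1,1)$ is
open. Identify the two endpoints of each gap of $C\times\{0\}$. The
quotient map is at most two-to-one. It turns $C\times\{0\}$ into an arc,
and so it turns $C\times[-1,1]$ into a proper subcontinuum with nonempty
interior.
\end{example}

\begin{example}
The union of two Knaster continua in \cite[Example 3.2]{CMT} is
decomposable, although it is the limit of distinct complementary domains.
So conditions (1) and (2) of the Recognition Theorem are not equivalent
for general plane continua. By the Interior Theorem, no Julia set is
homeomorphic to this example.
\end{example}

\begin{example}
Some Julia sets are Sierpi\'nski carpets \cite{MT}, and these contain a
copy of every nowhere dense plane continuum. Thus the word ``interior''
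cannot be dropped from Theorem~\ref{interior}. The map $z\mapsto z^2$
shows that the hypothesis on $R^2$ is needed in
Theorem~\ref{recognition}.
\end{example}

\subsection{Proof of the Interior Theorem}

The new arc in Example~\ref{transversal} ties together an open family of
strands. We shall see that a continuum leaving $Y$ from a typical
composant does the same thing. Lemma~\ref{glue} then produces a small
continuum with interior inside $Y$, which is impossible.

Fix an indecomposable continuum $Y\subset J$ with interior, and let $O$
be its interior in $J$. Since $J$ is perfect, $Y$ is nondegenerate.

\begin{lemma}\label{composant}
$Y$ has an internal composant $C$ such that every continuum contained in
$C$ is free.
\end{lemma}

\begin{proof}
Only countably many composants meet $\mathcal P$. Suppose that a proper
subcontinuum $M$ of $Y$ separates $\sphere$. A composant disjoint from $M$
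is connected, so it lies in one component $\Omega$ of
$\sphere\setminus M$. It is dense in $Y$, so $Y\subset\overline\Omega$.
Any other component of $\sphere\setminus M$ therefore misses $Y$, and is
a complementary domain of $Y$ with boundary in $M$. There are countably
many complementary domains of $Y$, and the boundary of each lies in at
most one composant. Hence only countably many composants contain a
separating continuum. Now apply Theorem~\ref{krasinkiewicz}.
\end{proof}

Fix such a composant $C$.

\begin{lemma}\label{bridge}
No continuum $Z\subset J$ that lies in a contracting domain meets every
composant of $Y$.
\end{lemma}

\begin{proof}
Suppose that $Z$ is such a continuum. Let $(B_j)_{j=1}^\infty$ be a base
of nonempty open sets for $Y$. Let $A_j$ be the union of the components of
$Y\setminus B_j$ that meet $Z$; this is a closed set. Every point of $Y$
is joined to a point of $Z$ by a proper subcontinuum of $Y$, and that
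subcontinuum misses some $B_j$. Thus the sets $A_j$ cover $Y$. By Baire's
theorem, some $A_j$ contains a nonempty set $O_1\subset O$ that is open
in $J$.

Since $C$ is dense in $Y$, we can pick $y\in C\cap O_1$. Let $M$ be the
component of $Y\setminus B_j$ that contains $y$. It is a proper
subcontinuum of $Y$, so it lies in $C$ and is free. By Lemma~\ref{count}
it lies in a contracting domain $W_1$. Components and quasicomponents of a
compact metric space coincide, so there is a set $Q$, both open and
closed in $Y\setminus B_j$, with $M\subset Q\subset W_1$.

Put $Z_1=Q\cap A_j$. This compact set is a union of components of
$Y\setminus B_j$, each of which meets $Z$. It contains $Q\cap O_1$, which
is nonempty and open in $J$. Lemma~\ref{glue}, applied with $Z_2=Z$,
yields a continuum with interior that lies in $O$ and has diameter less
than $\diam Y$. This is a proper subcontinuum of $Y$ with nonempty
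interior in $Y$, contrary to indecomposability.
\end{proof}

\begin{lemma}\label{noexit}
If a continuum $N\subset J$ meets $C$ and is nowhere dense in $J$, then
$N\subset Y$.
\end{lemma}

\begin{proof}
Let $M$ be a component of $N\cap Y$ that meets $C$. Since $Y$ has interior
and $N$ does not, $M\ne Y$. Hence $M\subset C$, and $M$ lies in a
contracting domain $W$ by Lemma~\ref{count}.

Suppose that $N\not\subset Y$. Then $M\ne N$, and by boundary bumping
\cite[Chapter V]{Na} there is a continuum $Z$ with
$M\subsetneq Z\subset N\cap W$. As $M$ is a component of $N\cap Y$, the
continuum $Z$ is not contained in $Y$. But $Z$ meets the internal
composant $C$, so it meets every composant of $Y$. This contradicts
Lemma~\ref{bridge}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{interior}]
Choose $k$ with $R^k(Y)=J$, and choose $y\in Y$ with $R^k(y)\in C$. Let
$L$ be a proper subcontinuum of $Y$ containing $y$. It is nowhere dense in
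$Y$, hence in $J$. By (F3), $R^k(L)$ is nowhere dense in $J$, and so
$R^k(L)\subset Y$ by Lemma~\ref{noexit}. Thus $R^k$ maps the whole
composant of $y$ into $Y$. That composant is dense in $Y$, so
\[
J=R^k(Y)\subset Y .
\]
For the last assertion, if $J=X_1\cup X_2$ with $X_1,X_2$ proper
subcontinua, then $X_1$ contains the nonempty open set $J\setminus X_2$.
So $X_1$ cannot be indecomposable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{recognition}]
Theorem~\ref{necessary} shows that (1) implies (2), and (2) clearly
implies (3). If (3) holds, choose $k$ such that $R^k$ maps
$\lim\partial U_n$ onto $J$. Then $\partial R^k(U_n)=R^k(\partial U_n)$
converges to $J$, which is (2).

Assume (2). If some component $U$ occurs infinitely often in the
sequence, then $\partial U=J$, and Theorem~\ref{makienko} gives (1).
Otherwise we may take the $U_n$ to be distinct. The radii of the largest
balls they contain then tend to $0$, so $\overline{U_n}\to J$ as well.
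Theorems~\ref{burgess} and~\ref{interior} give (1).
\end{proof}

\section{The Irreducibility Theorem}

In this section $J$ is finitely irreducible and decomposable. By the
Interior Theorem, Theorem~\ref{curry} applies. Let $m$ and $g$ be the maps
it provides, and write $J_t=m^{-1}(t)$.

\subsection{Filling the Fibers}

Since $g$ is open, finite-to-one and exact, there are points
$0=\tau_0<\dots<\tau_\kappa=1$, with $\kappa\ge2$, such that $g$ maps
each \emph{lap} $[\tau_{i-1},\tau_i]$ homeomorphically onto $[0,1]$. The
set $\{0,1\}$ is forward invariant, and $g^2$ maps each endpoint to an
endpoint fixed by $g^2$. If $0$ is fixed by $g^2$, exactness forces
$g^2(t)>t$ for all $t>0$ in the first lap of $g^2$. The same holds
symmetrically at $1$.

Preimages of intervals under $m$ are connected. Hence the two points
between which $J$ is irreducible lie one in $J_0$ and one in $J_1$, and
\begin{equation}\label{ends}
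\text{no proper subcontinuum of $J$ contains $J_0\cup J_1$.}
\end{equation}
If $L\subset J$ is a continuum with $m(L)=[s,t]$, apply \eqref{ends} to
$m^{-1}[0,s]\cup L\cup m^{-1}[t,1]$ to obtain
\begin{equation}\label{span}
L\supset m^{-1}(s,t).
\end{equation}
Because $J$ is connected, every Fatou component $V$ is simply connected
and $\partial V$ is a continuum. Call $V$ \emph{wide} if $m(\partial V)$
is nondegenerate.

\begin{lemma}\label{wide}
There is at most one wide component. If $U$ is wide, then
$R^{-1}(U)=U$ and $\partial U=J$.
\end{lemma}

\begin{proof}
We have $m(\partial R(V))=g(m(\partial V))$, so $V$ is wide exactly when
$R(V)$ is wide. By \eqref{span} the boundary of a wide component has
interior. So if wide components exist, one of them, $U$, satisfies
$\partial U=J$.

Suppose that $V\ne U$ is also wide, say $m(\partial V)=[s,t]$, and choose
$u\in(s,t)$. The continua $m^{-1}[0,u]$ and $m^{-1}[u,1]$ have connected
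intersection, and their union separates $U$ from $V$. By Janiszewski's
theorem \cite[\S61]{Ku}, one of them, say $m^{-1}[0,u]$, separates $U$
from $V$. But by \eqref{span} a point of $m^{-1}(u,t)$ lies in
$\partial U\cap\partial V$, and a small ball about it joins $U$ to $V$
while missing $m^{-1}[0,u]$. This contradiction shows that $U$ is the
only wide component. Complete invariance follows.
\end{proof}

Let $U$ denote the wide component, or the empty set if there is none.
Extend $m$ to $\hat m:\sphere\setminus U\to[0,1]$ by giving it the value
$m(\partial V)$ on each Fatou component $V\ne U$. The extension is
continuous: if $z\in V$ is close to $x\in J$, then so is some point of
$\partial V$. Moreover $\hat m\circ R=g\circ\hat m$. Write
$K_t=\hat m^{-1}(t)$ and $K_I=\hat m^{-1}(I)$. The set $K_I$ is connected
for every interval $I$.

\subsection{The Case of a Wide Component}

The next lemma contains Curry's theorem for polynomials, and also covers
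a parabolic basin.

\begin{lemma}\label{arc}
If $U\ne\emptyset$, then $J$ is an arc.
\end{lemma}

\begin{proof}
For a closed interval $I$ the continuum $K_I$ does not separate $\sphere$.
Indeed, its complement consists of $U$, points of $\partial U$, and Fatou
components whose boundaries lie in $\partial U\setminus K_I$.

Let $0<t<1$. The components of $R^{-1}(K_t)$ are the $\kappa$ continua
$K_s$ with $g(s)=t$. If $K_t$ contains no critical value, it has a Jordan
neighborhood containing none, and there are $d$ components. If it contains
a critical value, then by (F2) there are fewer than $d$. The first case
occurs for some $t$, so $\kappa=d$, and then it occurs for every
$t\in(0,1)$. Consequently $\mathcal P\subset U\cup K_0\cup K_1$. The
completely invariant component $U$ is an attracting or parabolic basin, so
its orbits converge to a fixed point $p$. Hence
\[
\overline{\mathcal P}\subset U\cup K_0\cup K_1\cup\{p\}.
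\]

Consider an endpoint fixed by $g^2$; we may call it $0$. Choose
$t_0\in(0,1)$ with $p\notin K_{(0,t_0]}$. Let $t_{n+1}$ be the preimage of
$t_n$ in the first lap of $g^2$, so that $t_n\downarrow0$. Put
$X_n=m^{-1}[t_{n+1},t_n]$. The continuum $K_{[t_1,t_0]}$ has a Jordan
neighborhood $W$ disjoint from $\overline{\mathcal P}$. All branches of
$R^{-2n}$ exist on $W$, and $X_n$ lies in the image of $X_0$ under one of
them. Since $W$ meets $J$, the Shrinking Lemma \cite[Appendix 2]{LM} says
that these branches shrink compact subsets of $W$ uniformly to points.
Thus $\diam X_n\to0$.

We now argue as in the classical proof that periodic rays land. Let
$x\in J_0$. Since $J_0$ is nowhere dense, $x$ is the limit of points
$x_k\in X_{n_k}$ with $n_k\to\infty$. We have $R^2(x_k)\in X_{n_k-1}$, and
$X_{n_k-1}$ meets $X_{n_k}$. Hence $R^2(x)=x$. The continuum $J_0$
therefore consists of fixed points of $R^2$, and is a single point.

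Each of $J_0$ and $J_1$ is mapped by $R^2$ into such a fiber, so both are
points. They form a forward invariant set containing all critical values
in $J$. By (F4), $J$ is locally connected. It is then arcwise connected,
and by \eqref{ends} it is an arc.
\end{proof}

\subsection{The Annular Case}

Assume from now on that $U=\emptyset$. Then $\hat m$ is defined on the
whole sphere. Every Fatou boundary is nowhere dense in $J$, so $J$ has
buried points by Baire's theorem. The picture that emerges resembles
McMullen's Cantor sets of circles \cite{Mc}.

The domain $A=K_{(0,1)}$ has the two complementary components $K_0$ and
$K_1$. The components of $R^{-1}(A)$ are the domains
$A_i=K_{(\tau_{i-1},\tau_i)}$. Each is doubly connected and separates
$K_0$ from $K_1$. By the Riemann--Hurwitz formula, $R:A_i\to A$ is an
unbranched covering. Let $d_i$ be its degree, so that $\sum d_i=d$.

Since $g^2$ has at least four laps, each endpoint is the $g^2$-image of
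some $s\in(0,1)$. The continuum $K_s$ separates the sphere, so neither it
nor its image is a point. Thus $K_0$ and $K_1$ are nondegenerate, and $A$
is an annulus of finite modulus. Give $A$ its hyperbolic metric. By the
Schwarz lemma, $R$ strictly expands this metric at every point of
$R^{-1}(A)$.

\begin{lemma}\label{annulus}
Every Fatou component is eventually mapped into $K_0\cup K_1$. Moreover
$d\ge5$, and for each endpoint $e$ fixed by $g^2$, the fiber $J_e$ is the
Julia set of a polynomial-like restriction of $R^2$ of degree at least
two.
\end{lemma}

\begin{proof}
If the orbit of a Fatou component stayed in $A$, then by Sullivan's
theorem $A$ would contain a cycle of Fatou components. This cycle would lie
in finitely many fibers $K_t$ forming a compact invariant subset of
$R^{-1}(A)$. On that set $R$ is uniformly expanding, which is impossible
in the Fatou set.

The sphere is not irreducible, so $J$ is nowhere dense and $A$ contains a
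Fatou component. Its orbit leaves $A$. Hence $A\setminus\bigcup A_i$
contains an open set, and Gr\"otzsch's inequality is strict:
$\sum 1/d_i<1$. Therefore every $d_i$ is at least $2$, and
$d>\bigl(\sum d_i\bigr)\bigl(\sum1/d_i\bigr)\ge\kappa^2\ge4$.

Suppose that $g^2(0)=0$. Take $t_0\in(0,1)$, and let $t_1<t_0$ be its
preimage in the first lap of $g^2$. The sets $D_j=K_{[0,t_j)}$ are domains
with connected nondegenerate complements, so they are topological disks.
We have $\overline{D_1}\subset D_0$, and $D_1$ is a component of
$R^{-2}(D_0)$. The degree of $R^2:D_1\to D_0$ is a product of two of the
numbers $d_i$. So this map is polynomial-like \cite{DH}, and its filled
Julia set is $K_0$. Finally $\partial K_0=J_0$, because $K_0\setminus J_0$
is open and every point of $J_0$ is a limit of points of $J\setminus J_0$.
\end{proof}

\begin{lemma}\label{small}
Suppose that $J_e$ is locally connected for each endpoint $e$ fixed by
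$g^2$. Then there is $u\in(0,1)$ such that the diameter of a Fatou
component $V$ tends to $0$ as $\hat m(V)\to u$.
\end{lemma}

\begin{proof}
For a Fatou component $V\subset A$, let $w(V)$ be the hyperbolic diameter
of a lift of $V$ to the universal cover $\widetilde A$ of $A$. We first
show that $w$ is bounded.

Suppose that $R(V)\not\subset A$. Then $V$ is a complementary domain of
one of the fibers $J_{\tau_i}$ with $0<i<\kappa$. Such a fiber is a
component of $R^{-3}(J_e)$ for an endpoint $e$ fixed by $g^2$. A continuum
is locally connected exactly when it is a finite union of arbitrarily
small continua, so $J_{\tau_i}$ is locally connected by (F2). The
complementary domains of a locally connected plane continuum have locally
connected boundaries, and only finitely many exceed any given diameter
\cite[\S61]{Ku}. The components $V$ in question all lie in a fixed compact
subset of $A$. So all but finitely many have $w(V)\le1$. For each of the
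others, a Riemann map of $V$ extends continuously to the closed disk, with
values in $A$. This extension lifts to $\widetilde A$, whence
$w(V)<\infty$. Thus $w(V)\le C$ for a constant $C$ whenever
$R(V)\not\subset A$.

The inverse of each covering $R:A_i\to A$ lifts to a holomorphic self-map
of $\widetilde A$, which does not increase distances. Hence
$w(V)\le w(R(V))$ if $R(V)\subset A$. By Lemma~\ref{annulus}, $w(V)\le C$
for every Fatou component $V\subset A$.

Let $u$ be a fixed point of $g^2$ in a lap of $g^2$ containing neither $0$
nor $1$. It is interior to that lap. Let $I$ be a compact interval about
$u$ in the interior of the lap. On the closed $C$-neighborhood of $K_I$ in
$A$, which is compact, every local branch of $R^{-2}$ has hyperbolic
derivative at most some $\lambda<1$. If $V$ and $R^2(V)$ lie in $K_I$, any
two points of a lift of $R^2(V)$ are joined by a geodesic lying over this
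neighborhood. Therefore $w(V)\le\lambda\,w(R^2(V))$.

Given $n$, if $\hat m(V)$ is close enough to $u$, then
$V,R^2(V),\dots,R^{2n}(V)$ all lie in $K_I$, and so $w(V)\le\lambda^nC$.
The hyperbolic and spherical metrics are comparable near $K_I$, and the
lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{irreducible}]
Suppose that none of the three alternatives holds. By Lemma~\ref{arc} we
are in the annular case, and by Lemma~\ref{annulus} the hypothesis of
Lemma~\ref{small} is satisfied. Let $u$ be as in that lemma. Choose
$x\in J_u$ and an open ball $B\subset A$ about $x$. By Lemma~\ref{small}
there is a smaller open ball $B'$ about $x$ such that every Fatou component
meeting $B'$ is contained in $B$. Let $\mathcal V$ be the collection of
Fatou components not contained in $B$, and put
\[
L=\overline{(J\setminus B)\cup\bigcup_{V\in\mathcal V}\partial V}.
\]
Then $J_0\cup J_1\subset L\subset J\setminus B'$.

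We claim that $L$ is connected. Let $L=L_1\cup L_2$ with $L_1,L_2$ closed
and disjoint. Each $\partial V$ with $V\in\mathcal V$ lies in one of them.
Define
\[
S_i=\Bigl(L_i\cup\bigcup\{V\in\mathcal V:\partial V\subset L_i\}\Bigr)
\setminus B .
\]
The sets $S_1,S_2$ are disjoint and cover $\sphere\setminus B$. They are
closed, because a point of $J$ approached by points of components $V_k$
is also approached by points of $\partial V_k$. Since $\sphere\setminus B$
is connected, one of them, say $S_2$, is empty. Then $L_1$ contains
$J\setminus B$ and every $\partial V$ with $V\in\mathcal V$, so $L=L_1$.

Thus $L$ is a proper subcontinuum of $J$ containing $J_0\cup J_1$, which
contradicts \eqref{ends}.
\end{proof}

\section{Questions and Further Results}\label{sec:further}

Two questions were posed in \cite{CMMR}: whether a Julia set can be
indecomposable, and whether it can contain an indecomposable subcontinuum
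with interior. By the Interior Theorem they are the same question for every
rational map. Iglesias, Portela, Rovella and Xavier \cite{IPRX} recently
showed that the Knaster continuum is not completely invariant under any
branched covering of the sphere of degree greater than one. For rational
maps, an elementary argument excludes many more continua.

\begin{definition}
A point $x\in J$ is an \emph{arc point} if it has a closed neighborhood in
$J$ whose component through $x$ is an arc that does not end at $x$.
\end{definition}

If one closed neighborhood has this property, so do all smaller ones. The
property is therefore preserved by local homeomorphisms of $J$.

\begin{theorem}\label{arcpoints}
If $J$ is connected and some nonempty open subset of $J$ consists of arc
points, then $J$ is an arc or a simple closed curve.
\end{theorem}

\begin{proof}
Let $O$ be such an open set. The vertex of a simple triod in $J$ is not an
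arc point. In local coordinates $R$ has the form $z\mapsto z^j$, so every
preimage of such a vertex is again the vertex of a simple triod in $J$.
Backward orbits are dense in $J$ and would meet $O$. Hence $J$ contains no
simple triod.

Let $\Sigma\subset J$ be the set of points that are not arc points. If a
critical value were an arc point, the preimage of a small arc through it
would contain a triod. So $\Sigma$ contains all critical values in $J$.
Since $R$ is a local homeomorphism away from the critical points, it
follows that $R(\Sigma)\subset\Sigma$. Choose $k$ with $R^k(O)=J$. Every
point of $J$ other than the critical values of $R^k$ is the image of a
point of $O$ under a local homeomorphism. Thus $\Sigma$ is finite, and $J$
is locally connected by (F4). A nondegenerate locally connected continuum
without simple triods is an arc or a simple closed curve
\cite[Chapter VIII]{Na}.
\end{proof}

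In particular, no continuum having an open subset homeomorphic to the
product of a Cantor set and an open interval is a Julia set. The general
problem remains open. Outside the completely invariant case, the
Recognition Theorem turns it into the following question about the Fatou
set alone.

\begin{question}
Suppose that $J$ is connected and that $R^2$ has no completely invariant
Fatou component. Must there be $\epsilon>0$ such that every Fatou
component misses some ball of radius $\epsilon$ centered on $J$?
\end{question}

Local connectivity was used in the annular case only to bound $w$. A
negative answer to our last question would therefore complete the proof of
Curry's conjecture.

\begin{question}
In the annular case, can the Fatou components in the fibers
$K_{\tau_1},\dots,K_{\tau_{\kappa-1}}$ wind around $A$ an unbounded number
of times?
\end{question}

\begin{thebibliography}{99}

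\bibitem{Bu} C.~E. Burgess, \emph{Continua and their complementary domains
in the plane}, Duke Math. J. \textbf{18} (1951), 901--917.

\bibitem{CMR} D.~K. Childers, J.~C. Mayer and J.~T. Rogers, Jr.,
\emph{Indecomposable continua and the Julia sets of polynomials, II},
Topology Appl. \textbf{153} (2006), 1593--1602.

\bibitem{CMTT} D.~K. Childers, J.~C. Mayer, H.~M. Tuncali and
E.~D. Tymchatyn, \emph{Indecomposable continua and the Julia sets of
rational maps}, Contemp. Math. \textbf{396} (2006), 1--20.

\bibitem{Cu} C.~P. Curry, \emph{Irreducible Julia sets of rational
functions}, arXiv:1006.5771.

\bibitem{CMMR} C.~P. Curry, J.~C. Mayer, J. Meddaugh and J.~T. Rogers, Jr.,
\emph{Any counterexample to Makienko's conjecture is an indecomposable
continuum}, Ergodic Theory Dynam. Systems \textbf{29} (2009), 875--883.

\bibitem{CMT} C.~P. Curry, J.~C. Mayer and E.~D. Tymchatyn,
\emph{Characterizing indecomposable plane continua from their
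complements}, arXiv:0805.3320.

\bibitem{DH} A. Douady and J.~H. Hubbard, \emph{On the dynamics of
polynomial-like mappings}, Ann. Sci. \'Ecole Norm. Sup. \textbf{18}
(1985), 287--343.

\bibitem{FLM} A. Freire, A. Lopes and R. Ma\~n\'e, \emph{An invariant
measure for rational maps}, Bol. Soc. Brasil. Mat. \textbf{14} (1983),
45--62.

\bibitem{Go} E. Gomes, \emph{Indecomposable continua and the Julia sets of
polynomial-like mappings}, arXiv:2312.17447.

\bibitem{IPRX} J. Iglesias, A. Portela, \'A. Rovella and J. Xavier,
\emph{Non-locally connected spaces I: Coverings and branched coverings on
metric spaces}, arXiv:2607.18143.

\bibitem{Kr} J. Krasinkiewicz, \emph{On internal composants of
indecomposable plane continua}, Fund. Math. \textbf{84} (1974), 255--263.

\bibitem{Ku} K. Kuratowski, \emph{Topology, Vol.~II}, Academic Press, 1968.

\bibitem{Ly} M. Lyubich, \emph{Entropy properties of rational
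endomorphisms of the Riemann sphere}, Ergodic Theory Dynam. Systems
\textbf{3} (1983), 351--385.

\bibitem{LM} M. Lyubich and Y. Minsky, \emph{Laminations in holomorphic
dynamics}, J. Differential Geom. \textbf{47} (1997), 17--94.

\bibitem{MR} J.~C. Mayer and J.~T. Rogers, Jr., \emph{Indecomposable
continua and the Julia sets of polynomials}, Proc. Amer. Math. Soc.
\textbf{117} (1993), 795--802.

\bibitem{Mc} C. McMullen, \emph{Automorphisms of rational maps}, in
Holomorphic Functions and Moduli I, Springer, 1988, 31--60.

\bibitem{MT} J. Milnor, \emph{Geometry and dynamics of quadratic rational
maps}, with an appendix by the author and Tan Lei, Experiment. Math.
\textbf{2} (1993), 37--83.

\bibitem{Mi} J. Milnor, \emph{Dynamics in One Complex Variable}, 3rd ed.,
Princeton University Press, 2006.

\bibitem{Na} S.~B. Nadler, Jr., \emph{Continuum Theory: An Introduction},
Marcel Dekker, 1992.

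\bibitem{TY} Tan Lei and Yin Yongcheng, \emph{Local connectivity of the
Julia set for geometrically finite rational maps}, Sci. China Ser. A
\textbf{39} (1996), 39--47.

\end{thebibliography}

\end{document}
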